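# Dynkin diagrams and multiple flag varieties of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the products of flag varieties on which a simple group of type $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$ has finitely many orbits. These are the types left open in the classification begun by Magyar, Weyman and Zelevinsky. We first prove a formula for the number of parameters of the orbits of any reductive group acting on a flag variety or a module, which extends a theorem of Kac on quivers. For multiple flag varieties the formula can be evaluated on marked Dynkin diagrams. In every simply laced type, it shows that a triple flag variety has infinitely many orbits exactly when its diagrams contain one of three critical triples.

---

The ground field in this article is $\mathbb C$. Let $G$ be a simple algebraic group with Dynkin diagram $\Pi$. Each nonempty subset $S$ of $\Pi$ determines a flag variety $G/P_S$, and a product
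$$X=G/P_{S_1}\times\dots\times G/P_{S_k}$$
is said to be of *finite type* if $G$ has finitely many orbits on it. This always holds for $k\le2$ and never for $k\ge4$, so the problem is to classify the triples of finite type.

Magyar, Weyman and Zelevinsky solved the problem for $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ [MWZ1, MWZ2], and Matsuki solved it for the orthogonal groups [M1, M2]. Type $\mathrm G_2$ has no such triples, for dimension reasons. Type $\mathrm F_4$ was treated by Barbasch, Da Silva, Elek and Krishnan [BDEK], who deferred $\mathrm E_6$, $\mathrm E_7$ and $\mathrm E_8$. For these three types we know only of partial results, covering the case where one factor is the full flag variety [Li, St] and the case of three equal factors [Po, De].

The proofs for classical groups depend on quivers and normal forms, which are not available in type E. Our starting point is instead the method used by Allison and Faulkner [AF] to study Kantor pairs. They encode a grading as a homomorphism defined on the root lattice, transform it, and return it to a unique positive representative, which is read as a marked Dynkin diagram. We apply this to three gradings at once. We move each independently by the Weyl group and then restrict all three to a common subdiagram. Borrowing their term, we call the resulting markings *Weyl images*. They are introduced in Section 1.

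Weyl images describe the fixed points of tori on $X$, and it is elementary that a fixed component of too large a dimension forces infinitely many orbits. Sections 2 and 3 prove the converse, in a general and quantitative form. Let a connected reductive group $K$ act on the product $X$ of a flag variety, possibly of a larger group, and a smooth affine variety. Theorem 3.3.1 states that the number of parameters of the $K$-orbits is
$$\operatorname{mod}(K,X)=\max_{H,F}\ \big(\dim F-\dim Z_K(H)/H\big),$$
where $H$ runs over the subtori of $K$ and $F$ over the components of $X^H$. For quiver representations this is a consequence of Kac's theorem [K]. We know of no earlier statement for general reductive groups. The formula also decides, by a finite computation with weights, whether $K\backslash G/P$ is finite.

In Section 4 we deduce a single criterion for all simply laced types (Theorem 4.1.1). In Section 5 we make it explicit in type E (Theorem 5.1.1). There, in a triple of finite type, one marking must define a Jordan pair and a second must define a Kantor pair. This condition is also sufficient, except for one pair of markings of $\mathrm E_7$, for which we list the admissible third markings.

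*Sources of other ideas.* Infiniteness criteria based on centralizers and subsystems appear in [MWZ1, Du, BDEK]. The use of a deformed moment map to detect indecomposable objects comes from Crawley-Boevey and Van den Bergh [CB, CBV]. Dimension estimates for fibres of moment maps, related to those of Section 2, can be found in [Lo].

## 1. Weyl images of marked Dynkin diagrams

*In this section $\Sigma$ is a reduced root system with base $\Pi$, root lattice $Q$ and Weyl group $W$.* We put $Q^*=\operatorname{Hom}(Q,\mathbb Z)$ and number nodes as in [Bo].

### 1.1. Markings

A *marking* of $\Pi$ is a subset $S\subseteq\Pi$. It is *full* if $S=\Pi$. Let $\chi_S\in Q^*$ take the value $1$ on $S$ and $0$ on $\Pi\setminus S$, and put
$$d(S)=|\{\alpha\in\Sigma^+:\chi_S(\alpha)\ne0\}|=\dim G/P_S .$$

If $\Pi$ is connected with highest root $\mu^+$, the *depth* of $S$ is $\chi_S(\mu^+)$. The markings of depth $1$ or $2$ are the Kantor-admissible subsets of [AF, §5.1], and those of depth $1$ correspond to Jordan pairs.

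For $J\subseteq\Pi$, we write $\Sigma_J$, $W_J$ and $\mathfrak g_J$ for the root system, Weyl group and semisimple Lie algebra with base $J$. For a marking $T$ of $J$, the objects $\chi_T$, $d(T)$ and the depth are formed in $\Sigma_J$.

When $\Pi$ is simply laced we normalize $(\alpha,\alpha)=2$ and identify $Q^*$ with the weight lattice. Then $\chi_S$ is the sum of the fundamental weights $\omega_i$, $i\in S$.

### 1.2. Weyl images on a subdiagram

Let $\chi\in Q^*$ and $J\subseteq \Pi$. The restriction of $\chi$ to $\Sigma_J$ has a unique $W_J$-conjugate that is nonnegative on $J$ (compare [AF, §1.3]). Let $\operatorname{res}_J(\chi)$ be the set of nodes of $J$ on which this conjugate is nonzero. It depends only on the signs of $\chi$ on $\Sigma_J$, and
$$d(\operatorname{res}_J(\chi))=|\{\alpha\in\Sigma_J^+:\chi(\alpha)\neq0\}|. \tag{1}$$

**Definition 1.2.1.** The *Weyl images of $S$ on $J$* are the markings $\operatorname{res}_J(\chi_S\circ w)$, $w\in W$.

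**Lemma 1.2.2.** *Let $T$ be a Weyl image of $S$ on $J$.*

1. *If $J'\subseteq J$, every Weyl image of $T$ on $J'$ is a Weyl image of $S$ on $J'$.*
2. *If $\Pi$ and $J$ are connected, the depth of $T$ is at most that of $S$.*
3. *If $\Pi$ is simply laced, then $|\chi_T|\le|\chi_S|$, where $\chi_T$ is regarded as a vector in the span of $J$. Equality implies $\chi_T\in W\chi_S$.*

*Proof.* Choose $\chi\in W\chi_S$ that is nonnegative on $J$ with $\operatorname{res}_J(\chi)=T$. Its restriction is $\sum_{i\in T}c_i\chi_{\{i\}}$ with integers $c_i\ge1$. So $\chi$ and $\chi_T$ have the same signs on $\Sigma_J$, which gives 1. Evaluating at the highest root of $\Sigma_J$ gives 2. For 3, restriction is orthogonal projection, and the fundamental weights of $J$ have nonnegative inner products. ∎

### 1.3. Markings of depth at least two

**Lemma 1.3.1.** *Suppose $\Pi$ is connected and simply laced.*

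1. *A marking of depth at least $2$ has a full Weyl image on every subdiagram of type $\mathrm A_2$.*
2. *In type E, a marking of depth at least $3$ has a full Weyl image on every subdiagram of type $\mathrm A_3$.*

*Proof.* In the grading of $\mathfrak g$ by $\chi_S$ we have $\mathfrak g_m=[\mathfrak g_1,\mathfrak g_{m-1}]$ for $m\ge2$. So in case 1 there are roots $\beta_1,\beta_2$ of degree $1$ whose sum is a root. In case 2 we can choose them, together with a root $\beta_3$ of degree $1$, so that $\beta_1+\beta_2+\beta_3$ is a root. Then $(\beta_3,\beta_1+\beta_2)=-1$. Since $\beta_3\neq-\beta_1,-\beta_2$, one of $(\beta_3,\beta_1)$, $(\beta_3,\beta_2)$ is $-1$ and the other is $0$.

We thus have a subsystem of type $\mathrm A_m$, with $m=2$ or $3$, on which $\chi_S$ does not vanish. It consists of all the roots in its span, so it is conjugate to some $\Sigma_J$ [Bo, VI, §1.7, Prop. 24].

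Finally, two subdiagrams of type $\mathrm A_m$ inside one of type $\mathrm A_{m+1}$ have root systems that are conjugate by the longest element of the latter. Such moves connect all subdiagrams of type $\mathrm A_2$. In type E they also connect all subdiagrams of type $\mathrm A_3$. ∎

## 2. Zero fibres of moment maps

*In this section and the next, $K$ is a connected reductive group with maximal torus $H_0$.* For a subtorus $H$, possibly trivial, we put $K_H=Z_K(H)/H$. This is a connected reductive group acting on each component of the $H$-fixed locus of a $K$-variety.

The subtori of $K_H$ are the groups $H'/H$ with $H'\supseteq H$ a subtorus of $K$, and
$$(K_H)_{H'/H}=K_{H'}. \tag{2}$$

We will twice use the fact that an irreducible complex variety is not a countable union of nowhere dense constructible subsets.

### 2.1. The rank of a subvariety

Let $(Y,\omega)$ be a smooth connected affine symplectic variety with a Hamiltonian action of $K$ and an equivariant moment map $\mu:Y\to\mathfrak k^*$. Put $Z=\mu^{-1}(0)$.

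For an irreducible subvariety $U\subseteq Y$, let $r(U)$ be the rank of $\omega$ on $T_yU$ at a general point $y$. The radical of $\omega$ on $T_yU$ lies in $(T_yU)^\perp$, so
$$2\dim U\le\dim Y+r(U). \tag{3}$$
By generic smoothness, $r(U)$ is also the generic rank of the pullback of $\omega$ under any dominant morphism onto $U$.

For a cocharacter $\gamma$ of $K$, let $Y_\gamma$ be the set of $y$ for which $p(y)=\lim_{t\to0}\gamma(t)y$ exists. Embedding $Y$ in a $K$-module shows that $Y_\gamma$ is closed and that $(t,y)\mapsto\gamma(t)y$ extends to a morphism $\mathbb A^1\times Y_\gamma\to Y$.

**Lemma 2.1.1.** *Let $U\subseteq Y$ be irreducible.*

1. *If $U\subseteq Z$, then $r(\overline{KU})=r(U)$.*
2. *If $U\subseteq Y_\gamma$, then $r(\overline{p(U)})=r(U)$.*

*Proof.* For $\xi\in\mathfrak k$, we have $\omega(\xi y,v)=0$ whenever $d\mu_y(v)=0$. If $U\subseteq Z$, this applies to all vectors tangent to $U$ or to the orbit $Ky$. So the pullback of $\omega$ under $K\times U\to Y$ equals its pullback under the projection to $U$. This proves 1.

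For 2, consider the pullback of $\omega$ under $y\mapsto\gamma(t)y$ on the smooth locus of $U$. It depends regularly on $t\in\mathbb A^1$ and equals $\omega|_U$ for $t\ne0$. Hence $p^*\omega=\omega|_U$. ∎

### 2.2. A bound for the rank

We need two standard facts about a point $y$ of an affine $K$-variety.

- If $Ky$ is closed, the stabilizer $K_y$ is reductive [Ma].
- If $Ky$ is not closed, then $y\in Y_\gamma$ for some nontrivial $\gamma$ [Bi, Thm. 4.2].

Consequently, if $\dim K_y>0$, then $y\in Y_\gamma$ for some nontrivial $\gamma$.

**Proposition 2.2.1.** *For every irreducible $U\subseteq Z$, there are a subtorus $H$ and a component $F$ of $Y^H$ such that*
$$r(U)\le\dim F-2\dim K_H .$$

*Proof.* We use induction on $\dim K$. By Lemma 2.1.1, we may assume $U$ is closed and $K$-stable.

Suppose first that a general $y\in U$ has finite stabilizer. Then $\mathfrak ky$ is isotropic of dimension $\dim K$, and $T_yU\subseteq\ker d\mu_y=(\mathfrak ky)^\perp$. So $r(U)\le\dim Y-2\dim K$, and we take $H=1$. This includes the case $\dim K=0$.

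Otherwise every point of $U$ has a stabilizer of positive dimension. Then $U$ is the union of the sets $K(U\cap Y_\gamma)$, where $\gamma$ runs over the countably many nontrivial cocharacters of $H_0$. So for some $\gamma$, and some irreducible component $U'$ of $U\cap Y_\gamma$, the set $KU'$ is dense in $U$. By Lemma 2.1.1,
$$r(U)=r(U')=r(U''),\qquad\text{where } U''=\overline{p(U')}.$$

Let $H$ be the image of $\gamma$. Then $U''$ lies in $Z$ and in one component $F$ of $Y^H$. The variety $F$ is smooth, affine and symplectic, and $\mu$ restricts to a moment map for $Z_K(H)$ on $F$. The components of $\mu$ along $\operatorname{Lie}H$ are constant on $F$, because $H$ acts trivially there. They vanish because $F$ meets $Z$. So we have a moment map for $K_H$ on $F$ that vanishes on $U''$. Since $\dim K_H<\dim K$, induction and (2) finish the proof. ∎

## 3. The modality of actions on flag varieties

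### 3.1. Modality

For a $K$-variety $X$, let $X_d$ be the locally closed set of points whose orbit has dimension $d$. The *modality* is
$$\operatorname{mod}(K,X)=\max_{X_d\ne\emptyset}\,(\dim X_d-d).$$
It is zero exactly when there are finitely many orbits. We also put
$$m(K,X)=\max_{H,F}\,(\dim F-\dim K_H),$$
where $H$ runs over the subtori of $K$ and $F$ over the irreducible components of $X^H$.

**Lemma 3.1.1.** *We have $\operatorname{mod}(K,X)\ge m(K,X)$.*

*Proof.* For $x\in X^H$, the tangent space of $(Kx)^H$ at $x$ is $(\mathfrak kx)^H=\mathfrak k^Hx$. So every $K$-orbit meets $X^H$ in dimension at most $\dim K_H$.

Let $F^\circ$ be the open subset of a component $F$ on which $\dim Kx$ takes its largest value $d$. The fibres of $K\times F^\circ\to X_d$ have dimension at most $(\dim K-d)+\dim K_H$. Hence $\dim X_d-d\ge\dim F-\dim K_H$. ∎

### 3.2. An affine twisted cotangent bundle

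*Suppose now that $G$ is any connected reductive group, $P$ is a parabolic subgroup, $K\to G$ is a homomorphism, and $V$ is a smooth connected affine $K$-variety.* Let
$$X=G/P\times V .$$

Identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant form. Choose a semisimple $h\in\mathfrak g$ whose centralizer is a Levi factor $L$ of $P$, and put
$$Y=Gh\times T^*V .$$
This is a smooth affine symplectic variety of dimension $2\dim X$, with a Hamiltonian action of $K$. The map $Gh=G/L\to G/P$ gives an equivariant map $\pi:Y\to X$. As before, $Z$ is the zero fibre of the moment map $\mu$.

**Lemma 3.2.1.**

1. *For each component $F'$ of $Y^H$, there is a component $F$ of $X^H$ with $\dim F'=2\dim F$.*
2. *If $\pi^{-1}(x)\cap Z$ is nonempty, its dimension is $\dim X-\dim Kx$.*
3. *If $K_x$ contains no nontrivial torus, then $\pi^{-1}(x)\cap Z$ is nonempty.*

*Proof.* We have $(T^*V)^H=T^*(V^H)$. Let $M$ be the centralizer in $G$ of the image of $H$. After conjugating $(P,L,h)$, a given component of $(Gh)^H$ is $M/(M\cap L)$. It lies over the component $M/(M\cap P)$ of $(G/P)^H$. Since $M\cap L$ is a Levi factor of the parabolic subgroup $M\cap P$ of $M$, we obtain 1.

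For 2 and 3 we may assume $x=(P,v)$. Let $\mathfrak n$ be the nilradical of $\mathfrak p$. Then $\pi^{-1}(x)=(h+\mathfrak n)\times T_v^*V$ is an affine space over $T_x^*X$. On it, $\mu$ is an affine map whose linear part is the transpose of $\mathfrak k\to T_xX$. This gives 2.

The image of the linear part is the annihilator of $\mathfrak k_x$. So $\mu$ has a zero on $\pi^{-1}(x)$ exactly when $(h,\cdot)$ vanishes on the image of $\mathfrak k_x$. Under the hypothesis of 3, the identity component of $K_x$ is unipotent. The image of $\mathfrak k_x$ then lies in $[\mathfrak p,\mathfrak p]$, which is orthogonal to $h$. ∎

### 3.3. The formula

**Theorem 3.3.1.** *For $X=G/P\times V$ as above,*
$$\operatorname{mod}(K,X)=\max_{H,F}\,(\dim F-\dim K_H).$$

*Proof.* By Lemma 3.1.1, it suffices to show that $\dim U-d\le m(K,X)$ for each irreducible component $U$ of $X_d$. We use induction on $\dim K$.

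*Case 1: $KU^H$ is dense in $U$ for some nontrivial subtorus $H\subseteq H_0$.* Choose a component of $U^H$ whose $K$-saturation is dense in $U$. Let $U'$ be its open subset on which the $K_H$-orbits have their largest dimension $e$. The nonempty fibres of $K\times U'\to U$ have dimension at least $(\dim K-d)+e$. Therefore
$$\dim U-d\le\dim U'-e\le\operatorname{mod}(K_H,F),$$
where $F$ is the component of $X^H$ containing $U'$.

Now $F$ is the product of a flag variety and a component of $V^H$. The flag variety belongs to the centralizer in $G$ of the image of $H$, modulo that image, and $K_H$ maps to this group. By induction and (2),
$$\operatorname{mod}(K_H,F)=m(K_H,F)\le m(K,X).$$

*Case 2: there is no such $H$.* The torus $H_0$ has only countably many subtori. So the points of $U$ whose stabilizer contains no nontrivial torus are dense in $U$. By Lemma 3.2.1, the constructible set $\pi(Z)\cap U$ is dense in $U$, and the fibres of $Z$ over it have dimension $\dim X-d$. Hence $Z$ contains an irreducible subvariety $\tilde U$ of dimension $\dim U+\dim X-d$.

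Proposition 2.2.1 and Lemma 3.2.1 give $r(\tilde U)\le2m(K,X)$. By (3),
$$\dim U+\dim X-d\le\dim X+m(K,X).\qquad∎$$

**Corollary 3.3.2.** *Suppose $V$ is a $K$-module, possibly zero, and $H_0$ maps into a maximal torus of $P$. For $w$ in the Weyl group of $G$, let $\Omega_w$ be the multiset of weights of $H_0$ on $(\mathfrak g/w\mathfrak p)\oplus V$. Let $\Sigma_K$ be the set of roots of $K$. Then*
$$\operatorname{mod}(K,G/P\times V)=\max_{w,\Lambda}\,\big(|\Omega_w\cap\Lambda|-|\Sigma_K\cap\Lambda|-\dim\Lambda\big),$$
*where $\Lambda$ runs over the subspaces of the rational character space of $H_0$.*

*Proof.* Let $H\subseteq H_0$ be the subtorus annihilated by $\Lambda$. Then $\dim K_H=|\Sigma_K\cap\Lambda|+\dim\Lambda$. Each component of $X^H$ is smooth and contains a point $(wP,0)$, where its tangent space has dimension $|\Omega_w\cap\Lambda|$. ∎

**Remark 3.3.3.** Only the finitely many subspaces spanned by roots and weights need to be tested. With $V=0$ we obtain a necessary and sufficient condition for $K\backslash G/P$ to be finite, whereas [Du] gives a sufficient condition for infiniteness when $K$ has maximal rank. Replacing $G$ by $K\times G$ covers the double flag varieties of symmetric pairs introduced in [NO].

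### 3.4. Multiple flag varieties

*From now on $G$ is simple with Dynkin diagram $\Pi$.*

**Theorem 3.4.1.** *Let $X=G/P_{S_1}\times\dots\times G/P_{S_k}$. Then*
$$\operatorname{mod}(G,X)=\max\,\big(d(T_1)+\dots+d(T_k)-\dim\mathfrak g_J\big),$$
*where $J$ runs over the subsets of $\Pi$ and each $T_i$ over the Weyl images of $S_i$ on $J$. In particular, $X$ is of finite type if and only if*
$$d(T_1)+\dots+d(T_k)\le\dim\mathfrak g_J \tag{4}$$
*for all connected $J$ and all such $T_i$.*

*Proof.* Apply Theorem 3.3.1 to the diagonal map $G\to G^k$. Up to conjugacy, the centralizer of a subtorus $H$ is a standard Levi subgroup $M_J$. The components of $(G/P_S)^H$ are then the orbits $M_JwP_S$, $w\in W$. By (1), their dimensions are the numbers $d(T)$, where $T$ is a Weyl image of $S$ on $J$.

For fixed $J$, the smallest value of $\dim M_J/H$ is $\dim\mathfrak g_J$, attained when $H$ is the connected centre of $M_J$. This proves the formula. Both sides of (4) are additive over the connected components of $J$, which gives the last statement. ∎

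## 4. Critical triples

*In this section $\Pi$ is simply laced.*

### 4.1. The criterion

We say that $(S_1,S_2,S_3)$ *contains* a triple $(T_1,T_2,T_3)$ of markings of a subdiagram $J$ if, after reordering, each $T_i$ is a Weyl image of $S_i$ on $J$. By Lemma 1.2.2, containment is transitive. We call the following triples *critical*. Marked nodes are black.

| | $J$ | $T_1$ | $T_2$ | $T_3$ | $\sum d(T_i)$ | $\dim\mathfrak g_J$ |
|---|---|---|---|---|---|---|
| (C1) | $\mathrm A_2$ | ●● | ●● | ●● | $3+3+3$ | $8$ |
| (C2) | $\mathrm A_3$ | ○●○ | ●●● | ●●● | $4+6+6$ | $15$ |
| (C3) | $\mathrm A_5$ | ○○●○○ | ○●○●○ | ●●●●● | $9+12+15$ | $35$ |

In the quiver language of [MWZ1], they are the minimal imaginary roots of $\tilde{\mathrm E}_6$, $\tilde{\mathrm E}_7$ and $\tilde{\mathrm E}_8$.

**Theorem 4.1.1.** *Let $S_1,\dots,S_k$ be nonempty markings of a connected simply laced diagram. Then $G/P_{S_1}\times\dots\times G/P_{S_k}$ is of finite type if and only if $k\le2$, or $k=3$ and $(S_1,S_2,S_3)$ contains no critical triple.*

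*Proof.* If $k\le2$, then (4) always holds. If $k\ge4$, it fails when $J$ is one node and each $T_i$ is full. It also fails for the critical triples. By Theorem 3.4.1 and transitivity of containment, it remains to apply the following proposition to each connected $J$. ∎

### 4.2. The dimension inequality

**Proposition 4.2.1.** *If $(S_1,S_2,S_3)$ contains no critical triple, then $d(S_1)+d(S_2)+d(S_3)\le\dim\mathfrak g$.*

*Proof.* Write $d_i=d(S_i)$ and $\chi_i=\chi_{S_i}$. We may assume the $S_i$ are nonempty. Since (C1) is not contained, Lemma 1.3.1 allows us to assume that $S_1$ has depth $1$.

**Type $\mathrm A_{m-1}$.** Markings correspond to compositions of $m$. A Weyl image on $\mathrm A_{r-1}$ is obtained by selecting any $r$ of the $m$ coordinates. Let $S_1$ correspond to $(p,q)$. We must show that $\sum d_i\le m^2-1$, and for this it is enough that
$$d_1+d_2\le\tfrac12m(m+1)-1. \tag{5}$$

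If $\min(p,q)=1$, then $d_1=m-1$ and (5) holds. So let $p,q\ge2$. Since (C2) is not contained, we may assume that $S_2$ has at most three parts.

If $S_2$ has two parts, or has a part equal to $1$, then
$$d_1+d_2\le\lfloor m^2/4\rfloor+(m-1)+\lfloor(m-1)^2/4\rfloor=\tfrac12m(m+1)-1 .$$

So suppose $S_2$ has three parts, each at least $2$. Then $m\ge6$. If $\min(p,q)=2$, then $d_1+d_2\le2(m-2)+m^2/3$. This falls short of the right side of (5) by $(m-3)(m-6)/6\ge0$.

If $p,q\ge3$, then $S_3$ has at most five parts, since (C3) is not contained. Hence $\sum d_i\le(\frac14+\frac13+\frac25)m^2<m^2$.

**Type $\mathrm D_n$, $n\ge4$.** Regard the $\chi_i$ as vectors in $\mathbb R^n$, with roots $\pm e_a\pm e_b$. Let $N$ be the number of positive roots on which $\chi_3$ vanishes, and put $\varepsilon=d_1+d_2-n^2$. Since $\dim\mathfrak g=2n^2-n$, we must show that $\varepsilon\le N$.

Suppose first that $\chi_1=e_1$, which by triality we may assume if $n=4$. Then $d_1=2n-2$, and $S_1$ has the Weyl image ○●○ on the subdiagram $\mathrm D_3=\mathrm A_3$. A vector with three distinct absolute values among its coordinates has a full Weyl image on that subdiagram. So we may assume that the coordinates of $\chi_2$ have at most two absolute values. Then $d_2\le\binom n2+n^2/4$, and
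$$\varepsilon\le-(n-2)(n-4)/4\le0 .$$

Suppose next that $n\ge5$ and $\chi_1$ is a half-spin weight, so $d_1=\binom n2$. Let $\nu(\chi)$ be the largest number of distinct coordinates obtainable from $\chi$ by arbitrary sign changes. We consider the subdiagrams $\mathrm A_{r-1}$ on the first $r$ coordinates. If $r<n$, a spare coordinate absorbs the parity of the sign changes. So:

- $\chi$ has a full Weyl image on $\mathrm A_{r-1}$ whenever $r<n$ and $\nu(\chi)\ge r$;
- $S_1$ has the Weyl image ○●○ on $\mathrm A_3$;
- if $n\ge7$, then $S_1$ has the Weyl image ○○●○○ on $\mathrm A_5$.

Since (C2) is not contained, we may assume $\nu(\chi_2)\le3$. Up to order, the absolute values of the coordinates of $\chi_2$ then have one of three forms, where $a,b>0$ are distinct and exponents denote repetition:

| form | $\varepsilon$ |
|---|---|
| $(a,b^{n-1})$ | $-1$ |
| $(a,b,0^{n-2})$ | $-(n-3)(n-4)/2$ |
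| $(a^k,0^l)$, $k+l=n$ | $k(l-1)-l(l+1)/2$ |

In the last row $\varepsilon\le0$ if $l\le1$. If $l\ge2$ and $k\le3$, then $\varepsilon\le-(l-2)(l-3)/2\le0$. So we are left with $k\ge4$ and $l\ge2$. In that case $S_2$ has the Weyl image ○●○●○ on every subdiagram of type $\mathrm A_5$.

If $n=6$, then $\varepsilon=1$. On one of the two subdiagrams of type $\mathrm A_5$, the marking $S_1$ has the Weyl image ○○●○○. Since (C3) is not contained, $S_3$ is not full, and so $N\ge1$.

If $n\ge7$, then $\nu(\chi_3)\le5$, again because (C3) is not contained. Divide the coordinates of $\chi_3$ into groups as follows. The zeros form one group, and the coordinates with a given nonzero absolute value are split into two groups as evenly as possible. There are $\nu(\chi_3)$ nonempty groups, of sizes $g_j$.

The zeros contribute $g(g-1)$ to $N$, where $g$ is their number. A class split into groups of sizes $g,g'$ with $|g-g'|\le1$ contributes
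$$\binom{g+g'}2\ge g(g-1)+g'(g'-1).$$
Therefore $N\ge\sum g_j(g_j-1)\ge(n^2-5n)/5$. On the other hand,
$$\varepsilon=-\tfrac32l^2+(n+\tfrac12)l-n\le(n^2-5n+\tfrac14)/6 .$$
So $\varepsilon\le N$.

**Type E.** As $\mathrm E_8$ has no marking of depth $1$, the type is $\mathrm E_6$ or $\mathrm E_7$. The node of $S_1$ is the first node of a subdiagram of type $\mathrm D_5$ or $\mathrm D_6$. As we saw above, $S_1$ therefore has the Weyl image ○●○ on a subdiagram of type $\mathrm A_3$. Since (C2) is not contained, Lemma 1.3.1 allows us to assume that $S_2$ has depth at most $2$.

The markings of depth at most $2$, with their values of $d$, are:

- $\mathrm E_6$: $\{1\},\{6\}$ with $16$; $\{2\}$ with $21$; $\{1,6\}$ with $24$; $\{3\},\{5\}$ with $25$.
- $\mathrm E_7$: $\{7\}$ with $27$; $\{1\}$ with $33$; $\{2\},\{6\}$ with $42$.

Thus $\sum d_i\le16+25+36<78$ in type $\mathrm E_6$, and $\sum d_i\le27+42+63<133$ in type $\mathrm E_7$. ∎

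**Example 4.2.2** (Type $\mathrm D_6$). Consider the triples $(\{6\},\{4\},S)$. By comparison of depths, only (C3) can be contained. The marking $\{6\}$ has the Weyl image ○○●○○ on $\{1,2,3,4,6\}$ but not on $\{1,2,3,4,5\}$. Counting sign changes shows that $\{2,4,6\}$ has a full Weyl image on the first of these subdiagrams, while $\{2,4,5\}$ does not. So the triple is of finite type for $S=\{2,4,5\}$ and of infinite type for $S=\{2,4,6\}$.

## 5. Classification in types $\mathrm E_6$, $\mathrm E_7$ and $\mathrm E_8$

Here the nodes $1,3,4,5,\dots$ form a chain, and node $2$ is attached to node $4$.

### 5.1. The classification

**Theorem 5.1.1.** *Let $S_1,S_2,S_3$ be nonempty markings of a diagram of type E. Then $G/P_{S_1}\times G/P_{S_2}\times G/P_{S_3}$ is of finite type if and only if, after reordering, the triple appears in the following table.*

| type | $S_1$ | $S_2$ | $S_3$ |
|---|---|---|---|
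| $\mathrm E_6$ | $\{1\}$ or $\{6\}$ | $\{1\},\{2\},\{3\},\{5\},\{6\}$ or $\{1,6\}$ | arbitrary |
| $\mathrm E_7$ | $\{7\}$ | $\{1\},\{2\}$ or $\{7\}$ | arbitrary |
| $\mathrm E_7$ | $\{7\}$ | $\{6\}$ | a subset of one of the sets (6) |

*The sets in the last row are*
$$\begin{gathered}\{1,2,3\},\ \{1,2,7\},\ \{1,3,7\},\ \{2,6,7\},\ \{5,6,7\},\\ \{1,3,4\},\ \{1,3,6\},\ \{1,5\},\ \{2,4\},\ \{2,5\}.\end{gathered} \tag{6}$$
*In particular, there are no triples of finite type in type $\mathrm E_8$.*

The first two rows are the spherical double flag varieties of [Li, St]. The third row and the completeness of the table are the new assertions.

*Proof, first part.* The argument for type E in Proposition 4.2.1 shows that a triple containing no critical triple can be ordered so that $S_1$ has depth $1$ and $S_2$ has depth at most $2$. Assume this from now on.

The full marking of $\mathrm A_m$ has depth $m$. By Lemma 1.2.2, neither (C1) nor (C2) is contained. Moreover (C3) is contained exactly when, on some subdiagram $J$ of type $\mathrm A_5$, the markings $S_1,S_2,S_3$ have the Weyl images $T_1,T_2,T_3$ of (C3) in that order.

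Let $\beta_1,\dots,\beta_5$ be the nodes of $J$ in order. Then
$$\chi_{T_1}=\tfrac12(\beta_1+2\beta_2+3\beta_3+2\beta_4+\beta_5),\qquad \chi_{T_2}=\beta_1+2\beta_2+2\beta_3+2\beta_4+\beta_5 .$$
These have squared lengths $\frac32$ and $4$. In type $\mathrm E_6$ we have $|\omega_1|^2=|\omega_6|^2=\frac43$. So Lemma 1.2.2 excludes (C3), which settles that type.

In type $\mathrm E_7$, the squared lengths of $\omega_7,\omega_1,\omega_2,\omega_6$ are $\frac32,2,\frac72,4$. So (C3) can occur only if $S_2=\{6\}$. It also requires $\chi_{T_1}\in W\omega_7$, and hence $\beta_1+\beta_3+\beta_5\in2Q^*$. The group $2Q^*/2Q$ has order $2$ and is generated by $\alpha_2+\alpha_5+\alpha_7$. So $J$ must be
$$J_0=\{2,4,5,6,7\}.$$

Conversely, for $J=J_0$ both $\chi_{T_1}$ and $\chi_{T_2}$ lie in $Q^*$. By the Cauchy–Schwarz inequality, their values on roots are at most $2$. Their dominant conjugates are therefore among $\omega_7,\omega_1,\omega_2,\omega_6,2\omega_7$, and by length they are $\omega_7$ and $\omega_6$ respectively.

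Thus $(\{7\},\{6\},S_3)$ is of infinite type if and only if $S_3$ has a full Weyl image on $J_0$. We decide when this happens in the next subsection.

### 5.2. Full Weyl images on $J_0$

*Suppose $\Pi$ has type $\mathrm E_7$.* Let $L=\Pi\setminus S_3$. Then $S_3$ has a full Weyl image on $J_0$ exactly when some conjugate of $\Sigma_{J_0}$ is disjoint from $\Sigma_L$. In that case we call $L$ *avoidable*. This property is inherited by subsets and depends only on the conjugacy class of $\Sigma_L$.

We use two standard facts.

- The space $\bar Q=Q/2Q^*\cong\mathbb F_2^6$ carries a nondegenerate alternating form $\langle\,,\rangle$ induced by $(\,,)$. The $63$ positive roots map bijectively onto $\bar Q\setminus\{0\}$ [Bo, VI, §4, Exercise 3].
- Subsets of $\Pi$ of the same type are $W$-conjugate, except that each of the types $3\mathrm A_1$, $\mathrm A_3+\mathrm A_1$ and $\mathrm A_5$ forms two classes. These are distinguished by whether or not the subset contains $\{2,5,7\}$ [BC].

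The system $\Sigma_{J_0}$ consists of the roots orthogonal to $\alpha_1$ and $\mu^+$, which span a subsystem of type $\mathrm A_2$. All subsystems of type $\mathrm A_2$ are conjugate. A root is orthogonal to such a subsystem if and only if it is orthogonal to it modulo $2$. Hence $L$ is avoidable if and only if there are $a,b\in\bar Q$ with $\langle a,b\rangle=1$ such that
$$\varphi:\bar Q\to\mathbb F_2^2,\qquad x\mapsto(\langle a,x\rangle,\langle b,x\rangle)$$
is nonzero on every root of $\Sigma_L$.

**Lemma 5.2.1.** *The set $L$ is avoidable if and only if it contains no subdiagram of type $\mathrm A_4$ or $\mathrm A_3+\mathrm A_2$, and contains neither $\{2,4,5,7\}$ nor $\{2,5,6,7\}$.*

*Proof.* Suppose $\varphi$ is nonzero on $\Sigma_L$, and let $x_1,\dots,x_r$ be a chain in $L$. The $r+1$ elements $\varphi(x_1+\dots+x_i)$, $0\le i\le r$, are distinct. So $r\le3$, which excludes $\mathrm A_4$.

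If $r=3$, these elements exhaust $\mathbb F_2^2$ and have sum zero, so $\varphi(x_1)=\varphi(x_3)$. Since $\alpha_2+\alpha_5+\alpha_7=0$ in $\bar Q$, the set $\{2,4,5,7\}$ would force $\varphi(\alpha_7)=0$. Likewise $\{2,5,6,7\}$ would force $\varphi(\alpha_2)=0$.

Now suppose $L$ contains orthogonal chains $x_1,x_2,x_3$ and $y_1,y_2$. The planes $E$ and $E'$, spanned by $x_1,x_2$ and by $y_1,y_2$, are orthogonal and nondegenerate. Each is mapped isomorphically onto $\mathbb F_2^2$ by $\varphi$. Any isomorphism of such planes preserves the form, so $\ker\varphi\cap(E\oplus E')$ is a totally isotropic plane.

The nonzero vector $x_1+x_3$ lies in $\ker\varphi$ and is orthogonal to $E\oplus E'$, so it is not in $E\oplus E'$. Thus $\ker\varphi$ contains a totally isotropic subspace of dimension $3$. This is impossible, because $\ker\varphi=\{a,b\}^\perp$ is nondegenerate of dimension $4$. So the condition is necessary.

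For sufficiency, take $a=\alpha_4$ and $b=\alpha_3+\alpha_6+\alpha_7$. The values of $\varphi$ on $\alpha_1,\dots,\alpha_7$ are
$$(0,1),\ (1,0),\ (1,0),\ (0,1),\ (1,1),\ (0,1),\ (0,1).$$
It follows that the sets
$$\{1,2,3,5,7\},\qquad\{1,2,3,5,6\},\qquad\{2,3,4,7\}$$
are avoidable. Their types are $\mathrm A_2+3\mathrm A_1$, $2\mathrm A_2+\mathrm A_1$ and $\mathrm A_3+\mathrm A_1$. Taking $a=\alpha_4$ and $b=\alpha_3$ shows that $\{2,3,4,5\}$, of type $\mathrm D_4$, is avoidable as well.

Let $L$ satisfy the condition of the lemma. There are three cases.

- If $L$ has a component with at least four nodes, then $L=\{2,3,4,5\}$.
- Suppose its largest component has type $\mathrm A_3$. The subsets of type $\mathrm A_3+2\mathrm A_1$ are $\{2,3,5,6,7\}$, $\{1,2,5,6,7\}$ and $\{1,2,4,5,7\}$, and all three violate the condition. So $L$ is conjugate to a subset of $\{2,3,4,7\}$.
- If all components have type $\mathrm A_1$ or $\mathrm A_2$, then $L$ is conjugate to a subset of $\{1,2,3,5,7\}$ or of $\{1,2,3,5,6\}$.

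In each case $L$ is avoidable. ∎

*End of the proof of Theorem 5.1.1.* The triple $(\{7\},\{6\},S_3)$ is of finite type exactly when $\Pi\setminus S_3$ contains one of the subdiagrams excluded in Lemma 5.2.1. There are five subdiagrams of type $\mathrm A_4$, the two sets named in the lemma, and three subdiagrams of type $\mathrm A_3+\mathrm A_2$. Their complements are the ten sets (6). ∎
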